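\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tx}{{\tt x}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\title{A Short Proof of Existence, Uniqueness and Malliavin Differentiability
for L\'evy-driven BSDEs with locally Lipschitz Driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

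\begin{document}
\maketitle

\begin{abstract}
Geiss and Steinicke showed that a L\'evy-driven backward stochastic differential
equation whose generator is locally Lipschitz in $Z$ and $U$ has a unique bounded and
Malliavin differentiable solution, provided that the data and their Malliavin derivatives
are bounded and a one-sided condition in the jump variable holds. We give a short proof
of this theorem, with the same bounds, which quotes no result on BSDEs.

The solution is constructed by Banach's fixed point theorem inside a ball of Malliavin
differentiable processes, and a single inequality for the generator gives the
contraction, all three bounds and uniqueness. The argument also applies to generators
of the kind met in exponential utility maximisation.
\end{abstract}

\noindent\textit{Keywords:} BSDEs with jumps; locally Lipschitz generator; Malliavin
differentiability; fixed point argument; Bernstein polynomials

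\section{Introduction}

Let $X$ be a L\'evy process with Brownian part $W$, compensated jump measure $\tilde N$
and L\'evy measure $\nu$ on $\R_0:=\R\setminus\{0\}$. This note is about the
one-dimensional backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\f(X,s,Y_s,Z_s,U_s)\,ds-\int_t^TZ_s\,dW_s
-\int_{]t,T]\times\R_0}U_s(e)\,\tilde N(ds,de).
\end{equation}
The generator depends on a path $\tx$ and has the form
\begin{equation}\label{form}
\f(\tx,s,y,z,\bu)=f\big(\tx,s,y,z,G(s,\bu)\big),\qquad
G(s,\bu):=\int_{\R_0}g(s,\bu(e))\,\kappa(e)\,\nu(de),
\end{equation}
where $\kappa(e):=1\wedge|e|$. The function $f$ is Lipschitz in $y$, but only locally
Lipschitz in its last two variables, and $g(s,\cdot)$ is locally Lipschitz too.

The main theorem of Geiss and Steinicke \cite[Theorem 3.4]{GS20}, which extends a
Brownian result of Cheridito and Nam \cite{CN}, assumes bounds on $\xi$, on
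$f(\cdot,0,0,0)$ and on the Malliavin derivatives of the data. It provides a unique
bounded solution, explicit bounds for $Y$, $Z$ and $U$, Malliavin differentiability, the
BSDE for the derivative, and the representation of $(Z,U)$ by the derivative of $Y$. We
reprove all of this as Theorem \ref{main}.

The proof in \cite{GS20} truncates the generator and solves the truncated equation by the
existence theorem of \cite{GS18}. The bounds come from the comparison theorem of
\cite{GS18}, applied against six auxiliary BSDEs. Most of the work goes into Malliavin
differentiability \cite[Theorem A.1]{GS20}. In the tradition of \cite{PP,EPQ,DI}, one
solves the expected derivative equations, selects a measurable family of solutions, and
shows that the derivatives of the Picard iterates converge to it. The Brownian direction,
the small jumps and the large jumps each need their own limit argument. One also needs
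the chain rule for random functions \cite[Theorem 3.12]{GS16}, which rests on Sugita's
characterisation \cite{Sugita} of the Malliavin Sobolev space $\DD$.

From \cite{CN,GS20} we keep the plan of cutting off the generator and bounding $(Z,U)$
through the derivative of $Y$. The tools just listed are replaced by three observations.
\begin{itemize}
\item With the \emph{driver process} as the unknown, the only a priori estimate needed is
Pythagoras' theorem. It holds chaos by chaos, hence in $\DD$ with the same constant as
in $L_2$. So the Picard map is an $L_2$-contraction of an $L_2$-closed ball of
differentiable processes, and its fixed point is differentiable by construction. We
never have to solve a derivative equation or prove that derivatives of iterates converge.
\item After projecting the arguments of the generator onto the asserted bounds, one
explicit sublinear function dominates both its increments and its Malliavin derivative.
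One application of the product rule (Lemma \ref{max}) then yields the three bounds and
uniqueness.
\item Bernstein polynomials reduce the chain rule for random functions to the ordinary
one (Lemma~\ref{chain}).
\end{itemize}
Apart from stochastic calculus we use only the basic rules \ref{M1}--\ref{M3} for the
Malliavin derivative.

These devices have predecessors. Contracting in a weak norm on a ball of a strong norm is
familiar from quasilinear evolution equations \cite{Kato}. Deducing Malliavin
differentiability from uniform bounds on iterates is standard for forward equations
\cite[Lemma 1.2.3 and Section 2.2]{Nualart}, and Wang, Wang and Zhang \cite{WWZ} do so
for Brownian BSDEs with smooth deterministic generators. Lemma \ref{max} is a form of the
linearisation argument behind the comparison theorems in \cite{EPQ,Royer,QS}.

There are other approaches to differentiability. Mastrolia, Possama\"i and R\'eveillac
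\cite{MPR} use Cameron--Martin difference quotients in the Brownian case. Closest to our
setting, H.~Geiss, Labart, Richou and Steinicke \cite{GLRS} allow unbounded data which are
locally Lipschitz functionals of a forward process with jumps. They treat the Gaussian
direction by the coupling characterisation of $\DD$ due to S.~Geiss and Zhou \cite{GZ},
and also use Sugita's characterisation and a comparison theorem. None of these three
results is needed below.

Section \ref{sec2} fixes the notation and proves two estimates for equations with a given
driver. Section \ref{sec3} contains the theorem and its proof. Section \ref{sec4}, on
which nothing else depends, applies the argument to the second class of generators
studied in \cite{GS20}. The chain rule is proved in Appendix \ref{app}.

\section{Setting and preliminaries}\label{sec2}

\subsection{L\'evy process and random measure}

We work on $[0,T]$ with the augmented natural filtration $(\ftn_t)$ of $X$ and with
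$\ftn=\ftn_T$. Writing $\lambda$ for Lebesgue measure, put
\[
\mu:=\delta_0+\nu,\qquad \m:=\lambda\otimes\mu,\qquad
M(ds,de):=dW_s\,\delta_0(de)+\tilde N(ds,de).
\]
If $X$ has no Gaussian part, omit $\delta_0$ and $W$ and read $Z=0$ throughout. The
canonical filtration of the Skorohod space $D[0,T]$, augmented by the null sets of the
law of $X$, is denoted by $(\mathcal G_t)$. We write $X^{r,x}:=X+x\one_{[r,T]}$.

\subsection{Notation for BSDEs}

\begin{itemize}
\item The norms of $L_2:=L_2(\PP)$, $L_2(\nu)$ and $L_2(\mu)$ are $\|\cdot\|_2$,
$\|\cdot\|$ and $\|\cdot\|_\mu$.
\item A pair $(z,\bu)\in\R\times L_2(\nu)$ is identified with the function
$v\in L_2(\mu)$ which equals $z$ at $0$ and $\bu$ on $\R_0$. Accordingly we write
$V=(Z,U)$, $\f(\tx,s,y,v)$ and $G(s,v)$. The two stochastic integrals in \eqref{bsde}
combine to $\int_t^TV\,dM:=\int_{]t,T]\times\R}V_s(e)M(ds,de)$.
\item $\mathcal S_q$ is the space of adapted c\`adl\`ag $Y$ with
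$\sup_t|Y_t|\in L_q(\PP)$, and $L_2(M)$ is the space of predictable
$V\in L_2(\PP\otimes\m)$. Solutions are sought in $\mathcal S_2\times L_2(M)$.
\item For $(Z,U)\in L_2(M)$ we write $Z\in L_\infty(W)$ if $Z$ is essentially bounded,
$U\in L_{2\times\infty}(\tilde N)$ if $\|U_s\|$ is essentially bounded, and
$U\in L_{2,b}(\tilde N)$ if $|U_s(e)|\le A(e)$ a.e.\ for some
$A\in L_2(\nu)\cap L_\infty(\nu)$.
\end{itemize}

\subsection{Malliavin derivatives}

Every $\zeta\in L_2$ is an orthogonal sum $\sum_{n\ge0}I_n(f_n)$ of multiple integrals of
symmetric kernels with respect to $M$, see \cite{Ito}. The space $\DD$ consists of those
$\zeta$ for which
\[
\|\zeta\|_{1,2}^2:=\sum_{n\ge0}(n+1)\|I_n(f_n)\|_2^2
\]
is finite. For them $D_{r,x}\zeta:=\sum_{n\geq1}nI_{n-1}(f_n((r,x),\cdot))$, and
$\|\zeta\|_{1,2}^2=\|\zeta\|_2^2+\|D\zeta\|_{L_2(\PP\otimes\m)}^2$. Restricting the
series for $D\zeta$ to $x=0$ or to $x\ne0$ gives two closed operators, whose domains
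$\DD^0$ and $\DD^{\R_0}$ intersect in $\DD$.

Being a sum of nonnegative continuous functions,
$\|\cdot\|_{1,2}^2:L_2\to[0,\infty]$ is \emph{lower semicontinuous}. A measurable map into
$L_2$ with values in $\DD$ is measurable into $\DD$, as the limit of its chaos
truncations. For a random function $V$ on $\R$ and either of the norms
$\|\cdot\|_*\in\{\|\cdot\|_2,\|\cdot\|_{1,2}\}$ we put
$\|V\|_*^2:=\int\|V(e)\|_*^2\,\mu(de)$. The following rules are standard.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Stochastic integrals} (\cite{SUV}, \cite[Lemmas 3.1 and 3.3]{DI}).
For $n\ge1$,
\[
\E[I_n(f_n)|\ftn_t]=I_n\big(f_n\one_{[0,t]}^{\otimes n}\big),\qquad
I_n(f_n)=\int nI_{n-1}\big(f_n((s,e),\cdot)\one_{[0,s[}^{\otimes(n-1)}\big)M(ds,de).
\]
Thus each $\zeta\in L_2$ equals $\E\zeta+\int_0^TV\,dM$ for a unique $V\in L_2(M)$. If
$\zeta\in\DD$ is $\ftn_t$-measurable, then $D_{r,x}\zeta$ is $\ftn_t$-measurable and
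vanishes for $r>t$. If $V\in L_2(M)$ and $\int_0^T\|V_s\|_{1,2}^2ds<\infty$, then
$D_{r,x}V$ has a predictable version, $\int_0^tV\,dM\in\DD$, and
\[
D_{r,x}\int_0^tV\,dM=V_r(x)+\int_r^tD_{r,x}V\,dM,\qquad r\le t.
\]
\item\label{M2} \emph{Brownian direction} (\cite[Proposition 1.2.3]{Nualart},
\cite[Proposition 3.5]{SUV}). If $\zeta\in(\DD^0)^d$ and $\psi\in C^1(\R^d)$, and if
$\nabla\psi$ or $\zeta$ is bounded, then $\psi(\zeta)\in\DD^0$ and
$D_{r,0}\psi(\zeta)=\nabla\psi(\zeta)\cdot D_{r,0}\zeta$.
\item\label{M3} \emph{Jump directions} (\cite{ALV}, \cite[Theorem 5.1]{Steinicke}). Let
$\psi:D[0,T]\to\R$ be measurable with $\psi(X)\in L_2$. Then $\psi(X)\in\DD^{\R_0}$ if
and only if $\psi(X^{r,x})-\psi(X)\in L_2(\PP\otimes\lambda\otimes\nu)$, and in that case
this difference is $D_{r,x}\psi(X)$. In particular, changing $\psi$ on a null set of the
law of $X$ changes $\psi(X^{r,x})$ only on a null set.
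\end{enumerate}

We apply the last two rules to the cut-off $[\zeta]_c:=(-c)\vee(\zeta\wedge c)$, $c\ge0$.
If $\zeta\in\DD$, then
\begin{equation}\label{cut}
[\zeta]_c\in\DD\quad\text{and}\quad D_{r,x}[\zeta]_c=\theta_{r,x}D_{r,x}\zeta
\quad\text{with a random }\theta_{r,x}\in[0,1].
\end{equation}
For $x\neq0$ this holds because the cut-off is nondecreasing and $1$-Lipschitz. For $x=0$
use \ref{M2} for functions whose derivatives increase to $\one_{]-c,c[}$, and the
closedness of $D_{\cdot,0}$.

\subsection{Two estimates for equations with a given driver}

\begin{lemma}\label{pyth}
Let $\zeta=\zeta_0+\int_t^TV\,dM$, where $\zeta_0\in L_2$ is $\ftn_t$-measurable and
$V\in L_2(M)$. Then, for both norms $\|\cdot\|_*$,
\[
\|\zeta_0\|_*^2+\int_t^T\|V_s\|_*^2\,ds\le\|\zeta\|_*^2 .
\]
\end{lemma}

\begin{proof}
For $\|\cdot\|_2$ there is equality, by orthogonality and It\^o's isometry. By \ref{M1},
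the $n$-th chaos component of $\zeta$ is represented by the $n$-th component of $\zeta_0$
and the $(n-1)$-th component of $V$. Multiply the equality for these components by $n+1$
and sum over $n$.
\end{proof}

Now let $h$ be progressively measurable with a.s.\ integrable paths, and let
$(Y,V)\in\mathcal S_2\times L_2(M)$ satisfy
\begin{equation}\label{given}
Y_t=\zeta+\int_t^Th_s\,ds-\int_t^TV\,dM,\qquad r\le t\le T.
\end{equation}
On this time interval,
\begin{equation}\label{jumps}
|Y|\le c\quad\text{implies}\quad|U|\le2c\quad\PP\otimes\lambda\otimes\nu\text{-a.e.}
\end{equation}
Indeed, $\Delta Y_s=U_s(\Delta X_s)$ at the jump times of $X$. So the jump measure of $X$
a.s.\ does not charge the predictable set $\{|U|>2c\}$, and neither does its compensator.

Given nonnegative deterministic functions $a,k\in L_1([0,T])$, $\ell\in L_2(\m)$ and a
number $c\geq0$, set
\begin{align}
B_t(c,k)&:=c\exp\Big(\int_t^Ta\,d\lambda\Big)
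+\int_t^Tk(s)\exp\Big(\int_t^sa\,d\lambda\Big)ds,\notag\\
L_s(y,v)&:=a(s)|y|+\int_\R\big(\ell(s,e)\,v(e)^++\ell_-(s,e)\,v(e)^-\big)\,\mu(de),
\label{L}
\end{align}
where $\ell_-(s,0):=\ell(s,0)$ and $\ell_-(s,e):=1\wedge\ell(s,e)$ for $e\ne0$. Note that
$B_t\le B_0$. The number $L_s(y,v)$ is the maximum of $\alpha y+\int\gamma v\,d\mu$ over
all coefficients with
\begin{equation}\label{coeff}
|\alpha|\le a(s),\qquad|\gamma|\le\ell(s,\cdot),\qquad\gamma\ge-1\text{ on }\R_0 .
\end{equation}
It does not increase when $y$ and the values $v(e)$ are multiplied by factors in $[0,1]$,
and
\begin{equation}\label{CS}
L_s(y,v)\le a(s)|y|+\beta(s)\|v\|_\mu,\qquad\text{where }
\beta(s):=\|\ell(s,\cdot)\|_\mu,\quad\beta\in L_2([0,T]).
\end{equation}

\begin{lemma}\label{max}
Suppose that in \eqref{given} we have $|\zeta|\le c$ and, for both signs,
$\pm h_s\le k(s)+L_s(\pm Y_s,\pm V_s)$ $\PP\otimes\lambda$-a.e. Then a.s.\
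$|Y_t|\le B_t(c,k)$ for all $t\in[r,T]$.
\end{lemma}

\begin{proof}
With $\alpha:=a\operatorname{sgn}Y$ and the predictable field
$\gamma:=\ell\one_{\{V>0\}}-\ell_-\one_{\{V<0\}}$ we have
$L_s(Y_s,V_s)=\alpha_sY_s+\int\gamma_sV_s\,d\mu$. Fix $t$ and let $\mathcal E$ be the
Dol\'eans-Dade exponential of $\int_t^\cdot\gamma\,dM$. It is nonnegative, since
$\gamma\ge-1$ on $\R_0$. Since $\|\gamma_s\|_\mu\le\beta(s)$, localisation and Gronwall's
lemma show that it is a square integrable martingale. For
$\Gamma_s:=\mathcal E_s\exp(\int_t^s\alpha\,d\lambda)$ the product rule gives
\[
d(\Gamma_sY_s)=\Gamma_s\big(L_s(Y_s,V_s)-h_s\big)\,ds+d(\text{local martingale}).
\]
Hence $\Gamma_sY_s+\int_t^s\Gamma k\,d\lambda$ is a local submartingale. It is a
submartingale, because $\sup\Gamma$ and $\sup|Y|$ are in $L_2$. As
$\E[\Gamma_s|\ftn_t]\le\exp(\int_t^sa\,d\lambda)$, we get
\[
Y_t\le\E\Big[\Gamma_T\zeta+\int_t^T\Gamma_sk(s)\,ds\,\Big|\,\ftn_t\Big]\le B_t(c,k).
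\]
Apply the same argument to $-Y$, and use right continuity.
\end{proof}

\section{Existence, bounds and Malliavin differentiability}\label{sec3}

The following hypotheses are those of \cite[Assumption 3.2]{GS20}, numbered as there.
Pointwise conditions are required for all $\tx\in D[0,T]$, $t\in[0,T]$ and all real
arguments.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\xi\in\DD$, the numbers $A_\xi:=\|\xi\|_{L_\infty(\PP)}$ and
$A_{D\xi}(x):=\|D_{\cdot,x}\xi\|_{L_\infty(\PP\otimes\lambda)}$ are finite, and
$\|A_{D\xi}\|<\infty$.
\item\label{A2} $f(\tx,t,y,z,u)$ is $(\mathcal G_t)$-progressively measurable in
$(\tx,t)$ and continuously differentiable in $(y,z,u)$.
\item\label{A3} $|f(\tx,t,0,0,0)|\le k_f(t)$ for some $k_f\in L_1([0,T])$.
\item\label{A4} For some nonnegative $a\in L_1([0,T])$, $b\in L_2([0,T])$ and a continuous
nondecreasing $\rho:[0,\infty[\,\to[0,\infty[$,
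\begin{multline*}
|f(\tx,t,y,z,u)-f(\tx,t,y',z',u')|\\
\le a(t)|y-y'|+\rho(|z|\vee|z'|\vee|u|\vee|u'|)\,b(t)\,(|z-z'|+|u-u'|).
\end{multline*}
\item\label{A5} There is a nonnegative $p\in L_1([0,T];L_2(\mu))$ with the following
property. Put
\begin{gather*}
R:=B_0(A_\xi,k_f)+1,\qquad Q:=B_0\big(A_{D\xi}(0),p(\cdot,0)\big)+1,\\
P:=\rho(2R)\,\|\kappa\|\,B_0\big(\|A_{D\xi}\|,\,s\mapsto\|p(s,\cdot)\|\big)+1
\end{gather*}
and $\cR:=[-R,R]\times[-Q,Q]\times[-P,P]$. Then $f(X,t,\eta)\in\DD$ for all $t$ and
$\eta\in\cR$, and for $\m$-a.e.\ $(t,x)$,
\[
\sup_{\eta\in\cR}\|D_{\cdot,x}f(X,t,\eta)\|_{L_\infty(\PP\otimes\lambda)}\le p(t,x).
\]
\item\label{A6} For each $t$, the map
$\cR\ni\eta\mapsto D_{\cdot,0}f(X,t,\eta)\in L_2([0,T])$ is a.s.\ Lipschitz, with a
random constant in $\bigcup_{q>1}L_q(\PP)$.
\item\label{A7} $g$ is jointly measurable, $g(t,\cdot)\in C^1(\R)$, $g(t,0)=0$ and
$|\partial_ug(t,u)|\le\rho(|u|)$.
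\item\label{A8} $\partial_uf(\tx,t,y,z,u)\,\partial_ug(t,u')\ge-1$.
\end{enumerate}
\end{assumption}

By $(D_{r,x}f)(t,\eta)$ we mean the version of $D_{r,x}f(X,t,\eta)$ given by \ref{A6} if
$x=0$, and $f(X^{r,x},t,\eta)-f(X,t,\eta)$ if $x\ne0$. These versions are continuous in
$\eta$, so a random $\eta$ may be inserted.

\begin{thm}[{\cite[Theorem 3.4]{GS20}}]\label{main}
Under Assumption \ref{ass}, the BSDE \eqref{bsde} with generator \eqref{form} has exactly
one solution in $\mathcal S_\infty\times L_\infty(W)\times L_{2\times\infty}(\tilde N)$.
It has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} Almost surely,
\begin{align*}
|Y_t|&\le B_t(A_\xi,k_f)\le R-1&&\text{for all }t,\\
|Z_t|&\le B_t\big(A_{D\xi}(0),p(\cdot,0)\big)\le Q-1&&\text{for a.e. }t,\\
|U_t(x)|&\le B_t\big(A_{D\xi}(x),p(\cdot,x)\big)\wedge(2R-2)
&&\text{for $\lambda\otimes\nu$-a.e. }(t,x).
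\end{align*}
In particular $U\in L_{2,b}(\tilde N)$.
\item\label{ii} $Y,Z\in L_2([0,T];\DD)$ and $U\in L_2([0,T]\times\R_0;\DD)$.
\item\label{iii} For $\m$-a.e.\ $(r,x)$, the process $D_{r,x}Y$ has a c\`adl\`ag version,
and for $r\le t\le T$
\[
D_{r,x}Y_t=D_{r,x}\xi+\int_t^TF_{r,x}(s,D_{r,x}Y_s,D_{r,x}Z_s,D_{r,x}U_s)\,ds
-\int_t^TD_{r,x}V\,dM.
\]
Here, with $\Theta_s:=(Y_s,Z_s,G(s,U_s))$ and for $x\ne0$,
\begin{align*}
F_{r,0}(s,y,z,\bu):={}&(D_{r,0}f)(s,\Theta_s)+\partial_yf(X,s,\Theta_s)\,y
+\partial_zf(X,s,\Theta_s)\,z\\
&+\partial_uf(X,s,\Theta_s)\int_{\R_0}\partial_ug(s,U_s(e))\,\bu(e)\,\kappa(e)\,\nu(de),\\
F_{r,x}(s,y,z,\bu):={}&(D_{r,x}f)(s,\Theta_s)
+f\big(X^{r,x},s,Y_s+y,Z_s+z,G(s,U_s+\bu)\big)\\
&-f(X^{r,x},s,\Theta_s).
\end{align*}
\item\label{iv} For $\m$-a.e.\ $(r,x)$, the limit
$D_{r,x}Y_r:=\lim_{t\searrow r}D_{r,x}Y_t$ is a.s.\ equal to $Z_r$ if $x=0$, and to
$U_r(x)$ if $x\ne0$. In particular, the predictable projections of $(D_{r,0}Y_r)_r$ and
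$(D_{r,x}Y_r)_{r,\,x\neq0}$ are versions of $Z$ and $U$.
\end{enumerate}
\end{thm}

\begin{rem}
Two points of notation differ from \cite{GS20}. First, we normalise $M$ so that $D_{r,0}$
is the derivative with respect to $W$, as in \cite[Section 4]{GS16} and \cite{GLRS}. The
identity $D_{r,0}Y_r=Z_r$ presupposes this. If $M$ is built from $\sigma W$, our
$D_{r,0}$ is to be read as $\sigma D_{r,0}$. Second, the formula for $F_{r,x}$ is printed
in \cite{GS20} with $G(s,U_s+\bu)$ \emph{added} to the last coordinate of $\Theta_s$. It
should replace that coordinate, as it does in the proof given there.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Domination and uniqueness.}
For $C>0$ consider the convex set
\[
K_C:=\{v\in L_2(\mu):\ |v|\le C\ \mu\text{-a.e.},\ \|v\|_\mu\le C\}.
\]
On it $|G(s,v)|\le\rho(C)\|\kappa\|C$, by \ref{A7}. Along a segment in $\R\times K_C$ with
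direction $(\dot y,\dot v)$, the derivative of $\f(\tx,s,\cdot)$ at a point $(y,v)$ is
$\alpha\dot y+\int\gamma\dot v\,d\mu$, where
\begin{equation}\label{grad}
\alpha=\partial_yf,\qquad\gamma(0)=\partial_zf,\qquad
\gamma(e)=\partial_uf\;\partial_ug(s,v(e))\,\kappa(e)\quad(e\ne0),
\end{equation}
and the derivatives of $f$ are taken at $(\tx,s,y,v(0),G(s,v))$. By \ref{A4}, \ref{A7},
\ref{A8} and $0\le\kappa\le1$, these coefficients satisfy \eqref{coeff} with
\[
\ell(s,0):=C'b(s),\qquad\ell(s,e):=C'b(s)\kappa(e)\quad(e\neq0),
\]
where $C'$ depends only on $C$, $\rho$ and $\|\kappa\|$. Let $L$ be given by \eqref{L} for
this $\ell\in L_2(\m)$. The mean value theorem yields, for every path $\tx$,
\begin{equation}\label{dom}
\f(\tx,s,y,v)-\f(\tx,s,y',v')\le L_s(y-y',v-v'),\qquad y,y'\in\R,\quad v,v'\in K_C.
\end{equation}

If $(Y,V)$ and $(Y',V')$ are two solutions in the stated class, then by \eqref{jumps} both
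$V$ and $V'$ take values in some $K_C$. By \eqref{dom}, Lemma \ref{max} applies to their
difference with $c=0$ and $k=0$. So $Y=Y'$. The martingale $\int_0^\cdot(V-V')\,dM$ is then
continuous and of finite variation, whence $V=V'$.

\medskip
\textbf{Step 2: The projected generator.}
Put $A(0):=Q-1$ and $A(e):=B_0(A_{D\xi}(e),p(\cdot,e))\wedge(2R-2)$ for $e\ne0$, and
define
\[
\wh y:=[y]_{R-1},\qquad\wh v(e):=[v(e)]_{A(e)},\qquad
\wh\f(s,y,v):=\f(X,s,\wh y,\wh v).
\]
By \ref{A7} and Minkowski's inequality,
$|G(s,\wh v)|\le\rho(2R)\|\kappa\|\|A\|\le P-1$. Hence
$(\wh y,\wh v(0),G(s,\wh v))\in\cR$. As $A\in L_2(\mu)\cap L_\infty(\mu)$, all $\wh v$ lie
in one set $K_C$. We fix the corresponding $L$ and $\beta$ for the rest of the proof. The
cut-offs multiply differences by factors in $[0,1]$, so \eqref{dom} and \ref{A3} give, on
all of $\R\times L_2(\mu)$,
\begin{equation}\label{domhat}
\wh\f(s,y,v)-\wh\f(s,y',v')\le L_s(y-y',v-v'),\qquad
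\pm\wh\f(s,y,v)\le k_f(s)+L_s(\pm y,\pm v).
\end{equation}

The same $L$ controls the Malliavin derivative. We claim that for a.e.\ $s$, and any random
$Y_s$, $V_s$ with $\|Y_s\|_{1,2}+\|V_s\|_{1,2}<\infty$, we have
$\wh\f(s,Y_s,V_s)\in\DD$ and, $\PP\otimes\m$-a.e.,
\begin{align}
D_{r,x}\wh\f(s,Y_s,V_s)&=\wh F_{r,x}(s,D_{r,x}\wh Y_s,D_{r,x}\wh V_s),\label{Df}\\
\pm D_{r,x}\wh\f(s,Y_s,V_s)&\le p(s,x)+L_s(\pm D_{r,x}Y_s,\pm D_{r,x}V_s).\label{Ddom}
\end{align}
Here $\wh F$ and $\wh\Theta$ denote $F$ and $\Theta$ formed with $(\wh Y_s,\wh V_s)$ in
place of $(Y_s,V_s)$. By \eqref{cut}, $\wh Y_s$ and $\wh V_s$ are differentiable, and it
suffices to prove \eqref{Ddom} with their derivatives on the right.

\emph{The case $x=0$.} By \ref{M2} and \ref{M3},
$\|g(s,\wh V_s(e))\|_{1,2}\le\rho(2R)\|V_s(e)\|_{1,2}$. Since $\kappa\in L_2(\nu)$, the
integral $G(s,\wh V_s)$ converges in $\DD$, and
\[
D_{r,0}G(s,\wh V_s)=\int_{\R_0}\partial_ug(s,\wh V_s(e))\,D_{r,0}\wh V_s(e)\,\kappa(e)\,\nu(de).
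\]
By \ref{A2}--\ref{A6}, Lemma \ref{chain} applies to $f(X,s,\cdot)$ on $\cR$ and to
$\wh\Theta_s$. It gives membership in $\DD^0$, formula \eqref{Df}, and
$|(D_{r,0}f)(s,\wh\Theta_s)|\le p(s,0)$. The remaining part of $\wh F_{r,0}$ is linear with
the coefficients \eqref{grad}, so \eqref{Ddom} follows.

\emph{The case $x\ne0$.} Write $Y_s$ and $V_s(e)$ as measurable functions of $X$ and of
$(X,e)$. By \ref{M3}, replacing $X$ by $X^{r,x}$ turns $(\wh Y_s,\wh V_s)$ into
$(\wh Y_s+D_{r,x}\wh Y_s,\wh V_s+D_{r,x}\wh V_s)$, which therefore lies in $\R\times K_C$.
So this replacement changes $\wh\f(s,Y_s,V_s)$ by exactly the right-hand side of
\eqref{Df}. The bound $|(D_{r,x}f)(s,\eta)|\le p(s,x)$ holds a.e.\ simultaneously for a
countable dense set of $\eta\in\cR$, hence by continuity for $\eta=\wh\Theta_s$. To the
other two terms of $\wh F_{r,x}$ we apply \eqref{dom} with $\tx=X^{r,x}$. Thus the change
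obeys the bound in \eqref{Ddom}. It is square integrable by \eqref{CS}, and \ref{M3}
proves the claim.

Put $q(s):=k_f(s)+\sqrt T\|p(s,\cdot)\|_\mu$, an integrable function. From \eqref{domhat},
\eqref{Ddom}, \eqref{CS} and the triangle inequality in
$L_2(\PP)\oplus L_2(\PP\otimes\m)$ we obtain
\begin{equation}\label{growth}
\|\wh\f(s,Y_s,V_s)\|_{1,2}\le q(s)+a(s)\|Y_s\|_{1,2}+\beta(s)\|V_s\|_{1,2}.
\end{equation}

\medskip
\textbf{Step 3: A differentiable fixed point.}
Divide $[0,T]$ into finitely many intervals $I=[t_0,t_1]$ with
\[
\int_Ia\,d\lambda+\Big(\int_I\beta^2d\lambda\Big)^{1/2}\le\frac12 .
\]
Fix one of them and an $\ftn_{t_1}$-measurable $\zeta\in\DD$. For a progressively
measurable $h$ on $I$ let $N_*(h):=\int_I\|h_s\|_*\,ds$. The processes with
$N_2(h)<\infty$ form a Banach space. For such an $h$, the representation of
$\zeta+\int_Ih\,d\lambda$ as a stochastic integral and Doob's inequality give a unique
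pair $(Y,V)\in\mathcal S_2\times L_2(M)$ on $I$ with
\[
\zeta+\int_t^{t_1}h_s\,ds=Y_t+\int_t^{t_1}V\,dM,\qquad t\in I.
\]
By Lemma \ref{pyth}, for both norms,
\begin{equation}\label{apriori}
\sup_{t\in I}\|Y_t\|_*\le\|\zeta\|_*+N_*(h),\qquad
\Big(\int_I\|V_s\|_*^2\,ds\Big)^{1/2}\le\|\zeta\|_*+N_*(h),
\end{equation}
and therefore
\begin{equation}\label{half}
\int_I\big(a(s)\|Y_s\|_*+\beta(s)\|V_s\|_*\big)\,ds\le\tfrac12\big(\|\zeta\|_*+N_*(h)\big).
\end{equation}
Define $\Phi(h)_s:=\wh\f(s,Y_s,V_s)$. We use \eqref{half} twice: in $L_2$ for a difference
$h-h'$ and terminal value $0$, together with \eqref{domhat} and \eqref{CS}, and in $\DD$
together with \eqref{growth}. This gives
\begin{align*}
N_2(\Phi(h)-\Phi(h'))&\le\tfrac12N_2(h-h'),\\
N_{1,2}(\Phi(h))&\le\int_Iq\,d\lambda+\tfrac12\|\zeta\|_{1,2}+\tfrac12N_{1,2}(h).
\end{align*}
So $\Phi$ is an $N_2$-contraction which maps the ball
\[
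\Big\{h:\ N_{1,2}(h)\le2\int_Iq\,d\lambda+\|\zeta\|_{1,2}\Big\}
\]
into itself. This ball is $N_2$-closed: an $N_2$-convergent sequence has a subsequence
converging in $L_2$ for a.e.\ $s$, and lower semicontinuity of $\|\cdot\|_{1,2}$ and
Fatou's lemma apply. By Banach's theorem, $\Phi$ has a fixed point in the ball.

By \eqref{apriori}, $Y_{t_0}\in\DD$, so it can serve as terminal value on the preceding
interval. Starting from $\xi$ and going backwards, we obtain
$(Y,V)\in\mathcal S_2\times L_2(M)$ on $[0,T]$ with
\begin{equation}\label{hatbsde}
Y_t=\xi+\int_t^Th_s\,ds-\int_t^TV\,dM,\qquad h_s=\wh\f(s,Y_s,V_s),\qquad
\int_0^T\|h_s\|_{1,2}\,ds<\infty.
\end{equation}
By \eqref{apriori} again, this pair satisfies \ref{ii}.

\medskip
\textbf{Step 4: Differentiating the equation.}
We have $Y_t=Y_0-\int_0^th_s\,ds+\int_0^tV\,dM$, where $Y_0$ is constant and the first
integral is a Bochner integral in $\DD$. Hence \ref{M1} gives, for each $t$ and
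$\m$-a.e.\ $(r,x)$ with $r\le t$,
\[
D_{r,x}Y_t=V_r(x)-\int_r^tD_{r,x}h_s\,ds+\int_r^tD_{r,x}V\,dM .
\]
By Minkowski's inequality, $\int_0^T|Dh_s|\,ds\in L_2(\PP\otimes\m)$. So for $\m$-a.e.\
$(r,x)$ we have $D_{r,x}V\in L_2(M)$, and the right-hand side is a process of class
$\mathcal S_2$ on $[r,T]$. We take it as our version of $D_{r,x}Y$. It starts at $V_r(x)$,
and $V$ is predictable, which proves \ref{iv}. It ends at $D_{r,x}\xi$, so that
\begin{equation}\label{Dbsde}
D_{r,x}Y_t=D_{r,x}\xi+\int_t^TD_{r,x}h_s\,ds-\int_t^TD_{r,x}V\,dM,\qquad r\le t\le T.
\end{equation}

\medskip
\textbf{Step 5: The projection is inactive.}
By \eqref{domhat}, Lemma \ref{max} applies to \eqref{hatbsde} and gives
$|Y_t|\le B_t(A_\xi,k_f)\le R-1$. Then $|U|\le2R-2$ by \eqref{jumps}. By \eqref{Ddom},
\ref{A1} and Fubini's theorem, the same lemma applies to \eqref{Dbsde} for $\m$-a.e.\
$(r,x)$. At $t=r$ it gives
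\[
|V_r(x)|=|D_{r,x}Y_r|\le B_r\big(A_{D\xi}(x),p(\cdot,x)\big)\quad\text{a.s.}
\]
This proves \ref{i}, and shows that $\wh Y=Y$ and $\wh V=V$. Consequently \eqref{hatbsde}
is the BSDE \eqref{bsde}, its solution lies in the stated class, and by \eqref{Df} the
equation \eqref{Dbsde} is the one in \ref{iii}.
\end{proof}

\begin{rem}\label{noA6}
Condition \ref{A6} served only to give a meaning to $(D_{r,0}f)(s,\Theta_s)$ and to
identify it with the term $\Lambda$ of Lemma \ref{chain}. Without \ref{A6} the whole
theorem remains true if this one term is replaced by a random field bounded by $p(s,0)$.
Compare \cite[Remark 3.3\,(iii)]{GS20}.
\end{rem}

\section{Beyond the local Lipschitz condition}\label{sec4}

Motivated by exponential utility maximisation, \cite[Section 4]{GS20} treats generators
\begin{equation}\label{newf}
\f(\tx,s,y,z,\bu)=\varphi\Big(f\big(\tx,s,y,z,G(s,\bu)\big),\,
\int_{\R_0}\cH(\bu(e))\,\nu(de)\Big)
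\end{equation}
by a further approximation of the equation. Our cut-off level $A$ is square integrable in
the jump size, and this makes the approximation unnecessary.

\begin{thm}\label{second}
Assume \ref{A1}--\ref{A5} and \ref{A7}. Let $\cH\in C^1(\R)$ and $\varphi\in C^1(\R^2)$
satisfy $\cH(0)=\varphi(0,0)=0$ and $|\partial_1\varphi|\le1$. For every $C$, let
$\cH'(u)/u$ be bounded for $0<|u|\le C$, and let $\partial_2\varphi$ be bounded on
$\R\times[-C,C]$. Suppose that for all $e\ne0$ and all arguments
\begin{equation}\label{sign}
\kappa(e)\,\partial_1\varphi\;\partial_uf(\tx,s,y,z,u)\,\partial_ug(s,u')
+\partial_2\varphi\;\cH'(u')\ge-1,
\end{equation}
where $\nabla\varphi$ is evaluated at $(f(\tx,s,y,z,u),w)$, $w\in\R$. Then \eqref{bsde}
with generator \eqref{newf} has exactly one solution in
$\mathcal S_\infty\times L_\infty(W)\times L_{2,b}(\tilde N)$. It satisfies \ref{i},
\ref{ii} and \ref{iv} of Theorem \ref{main}.
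\end{thm}

\begin{proof}
In Step 1 replace $K_C$ by $\{v:|v|\le A'\}$ with $A'\in L_2(\mu)\cap L_\infty(\mu)$. Any
two solutions in the stated class take values in such a set, and so do all $\wh v$. On
it $|\cH'(v(e))|\le cA'(e)$ and $|\int\cH(v)\,d\nu|\le c\|A'\|^2$ for some $c$. The
coefficients \eqref{grad} are multiplied by $\partial_1\varphi$, and
$\partial_2\varphi\,\cH'(v(e))$ is added to $\gamma(e)$ for $e\ne0$. By \eqref{sign} they
satisfy \eqref{coeff}, once a multiple of $A'(e)$ is added to $\ell(s,e)$. This gives
\eqref{dom} and uniqueness.

In Step 2 replace $f(\tx,s,\eta)$ by $\varphi(f(\tx,s,\eta),w)$, with $w$ in a large
compact interval. As $\varphi(0,0)=0$ and $|\partial_1\varphi|\le1$, the bounds $k_f$ and
$p$ remain valid, by \ref{M2} and \ref{M3}. The new coordinate
$\int\cH(\wh V_s)\,d\nu$ of $\wh\Theta_s$ converges in $\DD$, because
$\|\cH(\wh V_s(e))\|_{1,2}\le cA(e)\|V_s(e)\|_{1,2}$. So \eqref{domhat}, \eqref{Ddom} and
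\eqref{growth} follow as before, now from the first assertion of Lemma \ref{chain} with
$d=4$. Except for \ref{iii}, Steps 3--5 use nothing else about the generator.
\end{proof}

\begin{rem}
Theorem \ref{second} is \cite[Theorem 4.2]{GS20} with differentiability added and with
three changes in the hypotheses on $\varphi$. The normalisation $\varphi(0,0)=0$ and the
local uniformity in $w$ of the bound on $\partial_2\varphi$ are used there without being
listed. Further, \eqref{sign} appears there without the factor $\kappa(e)$, together with
$\partial_1\varphi\,\partial_uf\,\partial_ug\ge-1$. That version implies \eqref{sign}
whenever $\partial_2\varphi\,\cH'\ge-1$, as in the utility example.

In general the factor cannot be omitted. Take $\nu=\delta_{1/10}$, $f=3u$, $g(s,u)=u$,
$\varphi(w_1,w_2)=w_1+w_2$ and $\cH(u)=4-4\sqrt{1+u^2}$, so that $3+\cH'>-1$. Let $\xi=1$
if $X$ jumps in $[0,T]$, and $\xi=-1$ otherwise. The bound \ref{i} would read
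$|Y|\le1$. The generator is Lipschitz, so there is only one solution. It equals $1$ from
the first jump on, and $1-w(t)$ before, where $w'=1.3\,w+\cH(w)$ and $w(T)=2$. Since
$w'(T)=6.6-4\sqrt5<0$, we have $Y_t<-1$ with positive probability for $t<T$ close to $T$.
\end{rem}

\appendix
\section{Appendix}\label{app}
\subsection*{A chain rule for random functions}

Substitution formulas of the following kind are classical in anticipating calculus
\cite[Section 3.2]{Nualart}. A version for unbounded random functions on the L\'evy space
is \cite[Theorem 3.12]{GS16}. The bounded case, which is all we need, is elementary.

\begin{lemma}\label{chain}
Let $\cR\subset\R^d$ be a product of nondegenerate compact intervals. Let
$\psi:\Omega\times\cR\to\R$ be jointly measurable and $C^1$ in $\eta\in\cR$, with $\psi$
and $\nabla\psi$ bounded on $\Omega\times\cR$. Suppose that $\psi(\eta)\in\DD^0$ and
$|D_{\cdot,0}\psi(\eta)|\le c$ $\PP\otimes\lambda$-a.e.\ for each $\eta$. If
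$\Theta\in(\DD^0)^d$ takes values in $\cR$, then $\psi(\Theta)\in\DD^0$ and
\[
D_{r,0}\big(\psi(\Theta)\big)=\Lambda_r+\nabla\psi(\Theta)\cdot D_{r,0}\Theta
\qquad\text{with}\quad|\Lambda|\le c.
\]
If moreover $\eta\mapsto D_{\cdot,0}\psi(\eta)\in L_2([0,T])$ is a.s.\ continuous, then
$\Lambda=(D_{\cdot,0}\psi)(\Theta)$.
\end{lemma}

\begin{proof}
We may assume $\cR=[0,1]^d$. Consider the Bernstein polynomials
\[
\psi_n(\eta):=\sum_{k\in\{0,\dots,n\}^d}q_{n,k}(\eta)\,\psi(k/n),\qquad
q_{n,k}(\eta):=\prod_{i=1}^d\binom n{k_i}\eta_i^{k_i}(1-\eta_i)^{n-k_i}.
\]
For fixed $\omega$, the value $\psi_n(\eta)$ is the mean of $\psi(S/n)$, where the $S_j$
are independent and binomial with parameters $(n,\eta_j)$. Likewise
$\partial_i\psi_n(\eta)$ is the mean of $n\big(\psi((S+\mathbf e_i)/n)-\psi(S/n)\big)$,
where $\mathbf e_i$ is the $i$-th unit vector and $S_i$ now has parameters
$(n-1,\eta_i)$. By the mean value theorem and the law of large numbers, $\psi_n\to\psi$
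and $\nabla\psi_n\to\nabla\psi$ pointwise and boundedly on $\Omega\times\cR$.

The random variable $\psi_n(\Theta)$ is a polynomial in finitely many bounded elements of
$\DD^0$. So \ref{M2} gives
\[
D_{r,0}\big(\psi_n(\Theta)\big)=\Lambda_r^n+\nabla\psi_n(\Theta)\cdot D_{r,0}\Theta,
\qquad\Lambda^n_r:=\sum_kq_{n,k}(\Theta)\,D_{r,0}\psi(k/n).
\]
As a convex combination, $\Lambda^n$ satisfies $|\Lambda^n|\le c$. A subsequence therefore
converges weakly in $L_2(\PP\otimes\lambda)$ to some $\Lambda$ with $|\Lambda|\le c$. Both
$\psi_n(\Theta)$ and $\nabla\psi_n(\Theta)\cdot D_{\cdot,0}\Theta$ converge in norm, by
dominated convergence. The graph of $D_{\cdot,0}$ is a closed subspace, hence weakly
closed, and the first assertion follows.

Under the continuity assumption, $\Lambda^n(\omega)$ is the Bernstein polynomial of a
continuous $L_2([0,T])$-valued function, evaluated at $\Theta(\omega)$. So
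$\Lambda^n\to(D_{\cdot,0}\psi)(\Theta)$ in $L_2([0,T])$, almost surely and boundedly. This
identifies $\Lambda$.
\end{proof}

\end{document}
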